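\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}

\title{Penrose charges for linearised gravity on Einstein backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{For linearised gravity on Minkowski space, each ADM charge is the flux of a gauge-invariant local current built from a conformal Killing-Yano tensor. We extend this relation to linearisation about any analytic Einstein metric in $d\geq4$ dimensions, where such tensors are usually absent. We show that the Abbott-Deser charge of a Killing vector has a gauge-invariant local current if and only if a cohomology class built from the twist of that vector vanishes. When it does, we construct the current and give its off-shell relation to the Abbott-Deser current. We then prove that these currents, together with magnetic currents built from an abelian field strength, exhaust the gauge-invariant higher-form conservation laws that are polynomial in the graviton and its derivatives. Every Abbott-Deser charge has such a current on Kerr and Myers-Perry backgrounds and on flat toroidal compactifications to four or more dimensions. The energy and momentum of perturbations of a black string do not.}

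\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Penrose showed \cite{Penrose} that contracting the linearised curvature of a graviton $h_{\mu\nu}$ on Minkowski space with a conformal Killing-Yano (CKY) 2-form $K$ gives a conserved current. Hull, Hutt and Lindstr\"om \cite{HHL} completed this current off-shell to
\begin{equation}\label{eq:Yplus}
 Y_+[K]_{\mu\nu}=R_{\mu\nu\alpha\beta}K^{\alpha\beta}+4R^\alpha{}_{[\mu}K_{\nu]\alpha}+RK_{\mu\nu}
\end{equation}
and proved, in any dimension $d\geq4$, that
\begin{equation}\label{eq:HHL}
 Y_+[K]^{\mu\nu}=J[k]^{\mu\nu}+\partial_\rho Z[K]^{\mu\nu\rho},\qquad
 k_\mu=\frac{2(d-3)}{d-1}\,\partial^\nu K_{\nu\mu}.
\end{equation}
Here $k$ is a Killing vector, $J[k]$ is its ADM current and $Z[K]$ is a 3-form linear in $h$. The left-hand side is gauge-invariant at each point, whereas $J[k]$ is not. Each ADM charge is therefore the flux of a local observable, and this flux still makes sense when $h$ is only defined in patches and carries magnetic charges of the kind studied in Ref.~\cite{Hull}. Such fluxes generate the higher-form symmetries \cite{GKSW} of the graviton \cite{BCM,HHJM,BBM}.

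Abbott and Deser \cite{AD} defined $J[k]$ on any Einstein background with a Killing vector, but eq.~\eqref{eq:HHL} has remained tied to special geometries. It has a counterpart for constant curvature \cite{AT1,AT2}, where the higher-form symmetries are also studied in Ref.~\cite{Kido}. More general currents linear in the curvature were analysed for flat space and flat tori in Ref.~\cite{HHL2}. Ref.~\cite{HLH} builds currents from the full curvature of a spacetime with a CKY tensor, and points out that even for the Kerr metric the axial Killing vector is not the divergence of one. For perturbations of Kerr, the mass was expressed through linearised Newman-Penrose scalars in Ref.~\cite{AA}. On a general Einstein background the linearised curvature is no longer gauge-invariant. Altas and Tekin \cite{AT2} found that the background Weyl tensor blocks the constant-curvature derivation, and did not settle whether a gauge-invariant current exists.

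In this paper we answer this question for all Einstein backgrounds $(M,g)$ satisfying a constant-rank condition, which holds for every analytic metric. The local Killing vectors are then the parallel sections of a flat vector bundle $\K$. Any two of them have a closed twist $(d-3)$-form
\begin{equation}\label{eq:twist_intro}
 \tau(k',k)=\tfrac12\star\left(k'\wedge\dd k+k\wedge\dd k'\right).
\end{equation}
Fixing a global Killing vector $k$ and letting $k'$ vary gives a closed form $\tau_k$ with values in the dual bundle $\K^*$. Our first result is the following.

\begin{quote}
\emph{The Abbott-Deser current $J[k]$ can be made gauge-invariant by adding an exact local form, and terms vanishing on-shell, if and only if $[\tau_k]=0$ in $H^{d-3}(M,\K^*)$.}
\end{quote}
When $\tau_k=\dd\sigma$, the potential $\sigma$ takes over the role of the CKY tensor. The gauge-invariant current is given in eq.~\eqref{eq:main}, which contains eq.~\eqref{eq:HHL} as a special case.

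Our second result is that no conservation laws have been missed. Let $\HH^p_N$ be the space of gauge-invariant, on-shell closed local $p$-forms of degree $N$ in $h$, with any number of derivatives, modulo exterior derivatives of gauge-invariant local forms. Let $\g$ be the space of global Killing vectors. Then
\begin{equation}\label{eq:class1}
 \HH^p_N\cong H^{p-2N}(M,S^N\K^*)\qquad\text{for }p\leq d-2,\quad (p,N)\neq(d-2,1),
\end{equation}
and in the remaining case there is an exact sequence
\begin{equation}\label{eq:class2}
 0\longrightarrow H^{d-4}(M,\K^*)\longrightarrow\HH^{d-2}_1\longrightarrow\g
 \xrightarrow{\ k\,\mapsto\,[\tau_k]\ }H^{d-3}(M,\K^*).
\end{equation}
The classes in eq.~\eqref{eq:class1} and the first term of eq.~\eqref{eq:class2} are magnetic, and are built from a gauge-invariant $\K$-valued 2-form.

Several ingredients are taken from earlier work. Killing transport and its integrability conditions are classical \cite{Kostant,Nomizu}, and the twist potentials are those of Geroch \cite{Geroch}. The decomposition in section~\ref{sec:decomp} is a version of Khavkine's reduction of the Killing operator to a flat connection \cite{Kh2}, which was applied to Kerr in Ref.~\cite{AABKW}. Khavkine also brought the cohomology of the sheaf of Killing vectors into linearised gravity \cite{Kh1}. Without the requirement of gauge invariance, conserved $(d-2)$-forms are known to be classified by Killing vectors \cite{BBH,BLS}. The argument of section~\ref{sec:complete} is modelled on the covariant Poincar\'e lemma for abelian gauge fields \cite{BBH}, whose analogue for the graviton on flat space was used in Ref.~\cite{BDGH}. To our knowledge, the criterion above, eq.~\eqref{eq:main} and the classification on curved backgrounds are new.

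The paper is arranged as follows. Section~\ref{sec:lin} writes the Abbott-Deser current in terms of the twist, and section~\ref{sec:decomp} extracts an abelian connection from the graviton. The first result is proved in section~\ref{sec:relation} and the second in section~\ref{sec:complete}. Section~\ref{sec:KK} treats toroidal compactifications, and section~\ref{sec:examples} treats black holes and black strings. We conclude in section~\ref{sec:conclusion}. The tensor manipulations and the lemmas on local forms are given in two appendices.

\section{Linearised gravity on an Einstein background}
\label{sec:lin}

\subsection{Local currents}

Let $(M,g)$ be a connected, oriented Einstein manifold of dimension $d\geq4$ and any signature, with cosmological constant $\Lambda$. Regions containing sources may have been removed from $M$. The background curvature is defined by $[\nabla_\mu,\nabla_\nu]v_\rho=\bar R_{\mu\nu\rho\sigma}v^\sigma$ and $\bar R_{\mu\rho}=\bar R_{\mu\nu\rho}{}^\nu$. The gauge transformations are
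\begin{equation}
 h\to h+\Lie_\zeta g,\qquad(\Lie_\zeta g)_{\mu\nu}=2\nabla_{(\mu}\zeta_{\nu)}.
\end{equation}
We write $G_{\mu\nu}[h]$ for the linearisation of the Einstein tensor plus $\Lambda g_{\mu\nu}$. It satisfies $G[\Lie_\zeta g]=0$ and $\nabla^\mu G_{\mu\nu}=0$. We write $R_{\mu\nu\rho\sigma}[h]$ for the linearisation of the orthonormal frame components of the Riemann tensor, with the frame varied by $\delta e^a=\frac12h^a{}_be^b$. On flat space this is minus the tensor used in Ref.~\cite{HHL}, so our $Y$, $J$ and $Z$ differ from those of that paper by a common sign.

It is convenient to represent currents by their dual forms. With $\Theta$ the volume form, let $\Theta_{\mu_1\dots\mu_q}=\iota_{\mu_q}\cdots\iota_{\mu_1}\Theta$, so that
\begin{equation}\label{eq:Theta}
 \dd x^\lambda\wedge\Theta_{\mu_1\dots\mu_q}=q\,\Theta_{[\mu_1\dots\mu_{q-1}}\delta^\lambda_{\mu_q]},\qquad
 \star X=\frac1{q!}X^{\mu_1\dots\mu_q}\Theta_{\mu_1\dots\mu_q}.
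\end{equation}
A current $J^{\mu\nu}$ corresponds to the $(d-2)$-form $J=\frac12J^{\mu\nu}\Theta_{\mu\nu}$, with $\dd J=\nabla_\nu J^{\mu\nu}\Theta_\mu$. The symbol $\delta^{\mu_1\dots\mu_q}_{\nu_1\dots\nu_q}$ denotes the determinant of Kronecker deltas, with no factor of $1/q!$.

A \emph{local form} is a form whose components are polynomials in $h$ and its derivatives. Its coefficients may be arbitrary smooth functions on $M$, and the number of derivatives is bounded on each compact set. We write $\approx$ for equality modulo terms proportional to $G_{\mu\nu}[h]$ and its derivatives. A local form $\Phi$ is \emph{gauge-invariant} if $\Phi[h+\Lie_\zeta g]\approx\Phi[h]$ for all $\zeta$. For forms linear in $h$ this just says $\Phi[\Lie_\zeta g]=0$. A gauge-invariant $\Phi$ is \emph{conserved} if $\dd\Phi\approx0$, and \emph{trivial} if $\Phi\approx\dd\Psi$ with $\Psi$ local and gauge-invariant. The space $\HH^p_N$ consists of the conserved $p$-forms of degree $N$ in $h$ modulo the trivial ones.

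We will repeatedly use the algebraic Poincar\'e lemma \cite{Wald90}, whose proof is recalled in appendix~\ref{app:local}. It states that an identically closed local form of degree less than $d$, linear in an unconstrained field, is the exterior derivative of a form of the same kind. This holds globally, whatever the topology of $M$.

\subsection{Killing transport and the Abbott-Deser current}

Let $\T=T^*M\oplus\Lambda^2T^*M$, with sections $s=(v_\nu,L_{\nu\rho})$ and the Killing transport connection
\begin{equation}
 \D_\mu s=\left(\nabla_\mu v_\nu-L_{\mu\nu},\ \nabla_\mu L_{\nu\rho}+\bar R_{\nu\rho\mu\sigma}v^\sigma\right).
\end{equation}
A vector field $\zeta$ defines a section of $\T$, and a graviton $h$ defines a $\T$-valued 1-form:
\begin{equation}
 s(\zeta)=\left(\zeta_\nu,\nabla_{[\nu}\zeta_{\rho]}\right),\qquad
 A_\mu[h]=\left(\tfrac12h_{\mu\nu},\,\Gamma_{\nu\rho|\mu}\right),\qquad
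 \Gamma_{\nu\rho|\mu}=\nabla_{[\nu}h_{\rho]\mu}.
\end{equation}
As shown in appendix~\ref{app:manip}, these satisfy
\begin{align}
 A[\Lie_\zeta g]&=\D s(\zeta),\label{eq:Agauge}\\
 \D A[h]&=\left(0,\,-\tfrac12R_{\nu\rho\kappa\lambda}[h]\,\dd x^\kappa\wedge\dd x^\lambda\right).\label{eq:DA}
\end{align}
In particular, the parallel sections of $\T$ are exactly the $s(k)$ with $k$ Killing.

Next we define a symmetric pairing on $\T$ with values in $(d-3)$-forms,
\begin{equation}\label{eq:tau}
 \tau(s,s')=\tfrac12\left(v^\mu L'^{\nu\rho}+v'^\mu L^{\nu\rho}\right)\Theta_{\mu\nu\rho}.
\end{equation}
It extends to form-valued sections in the first slot by $\tau(\alpha\otimes s,s')=\alpha\wedge\tau(s,s')$. In three dimensions it would be the invariant form of Chern-Simons gravity \cite{Witten}. Because the background is Einstein, it obeys the Leibniz rule
\begin{equation}\label{eq:Leibniz}
 \dd\tau(s,s')=\tau(\D s,s')+\tau(\D s',s)
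\end{equation}
for all sections $s,s'$ (see appendix~\ref{app:manip}). For a Killing vector $k$ we abbreviate $s(k)$ to $k$ in the arguments of $\tau$. Then eq.~\eqref{eq:tau} reduces to eq.~\eqref{eq:twist_intro}, and eq.~\eqref{eq:Leibniz} shows that $\tau(k',k)$ is closed.

The Abbott-Deser current of a Killing vector $k$ is
\begin{equation}\label{eq:J}
 J[k]=\tau(A[h],k),
\end{equation}
which is the way it appears in the first-order formulation of gravity (see e.g.\ Ref.~\cite{BMR}). Using eq.~\eqref{eq:Theta}, its components take the usual form
\begin{equation}\label{eq:Jcomp}
 J[k]^{\mu\nu}=k_\rho\nabla^{[\mu}h^{\nu]\rho}+k^{[\mu}\nabla^{\nu]}h-k^{[\mu}\nabla_\rho h^{\nu]\rho}
 +h^{\rho[\mu}\nabla^{\nu]}k_\rho+\tfrac12h\nabla^\mu k^\nu .
\end{equation}
From eqs.~\eqref{eq:DA} and \eqref{eq:Leibniz} we have
\begin{equation}\label{eq:dJ}
 \dd J[k]=\tau(\D A,k)=-\tfrac14\delta^{\alpha\kappa\lambda}_{\mu\nu\rho}\,k^\mu R^{\nu\rho}{}_{\kappa\lambda}\Theta_\alpha=G^{\alpha\mu}k_\mu\Theta_\alpha .
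\end{equation}
The Abbott-Deser charge on a closed $(d-2)$-surface $\Sigma$ is $Q[k]=\int_\Sigma J[k]$. The integrand is not gauge-invariant, since
\begin{equation}\label{eq:Jgauge}
 J[k]\big|_{h=\Lie_\zeta g}=\dd\,\tau(s(\zeta),k).
\end{equation}

\section{An abelian connection from the graviton}
\label{sec:decomp}

On a curved background, most of the gauge parameter can be read off locally from the variation of the curvature. In this section we isolate the part that cannot.

\subsection{The Killing bundle}

Let $\Omega_0$ be the curvature of $\D$, so that $\D^2s=\Omega_0\cdot s$. Let $\Omega_{j+1}=\D\Omega_j$, where the Levi-Civita connection acts on the tensor indices and the new index is not antisymmetrised with the others. At each point define
\begin{equation}
 \K_x=\{s\in\T_x:\ \Omega_j\cdot s=0\ \text{ for all }j\geq0\}.
\end{equation}
We call the background \emph{regular} if $\dim\K_x$ is constant, and we assume this throughout.

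Every analytic metric is regular \cite{Nomizu}. Indeed, if $s$ is parallel along an analytic curve and starts in $\K_x$, then all derivatives of $\Omega_j\cdot s$ vanish at the initial point, so $\Omega_j\cdot s$ vanishes along the curve. For a general smooth metric $\dim\K_x$ is upper semicontinuous, so the metric is regular on each component of a dense open set.

For each $x$ there is a finite $q$ such that $\K_x$ is the kernel of $\Omega=(\Omega_0,\dots,\Omega_q)$ at $x$. At nearby points $y$ this kernel contains $\K_y$ and has dimension at most $\dim\K_x$, so it equals $\K_y$. Hence $\K$ is a smooth subbundle of $\T$. For a section $s$ of $\K$ we have $0=\D(\Omega_j\cdot s)=\Omega_j\cdot\D s$, so $\K$ is preserved by $\D$. It is flat because $\Omega_0$ annihilates it. Conversely, any parallel section of $\T$ is annihilated by every $\Omega_j$. The parallel local sections of $\K$ are therefore exactly the local Killing vectors.

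We write $k_A$ for a local basis of Killing vectors. A $\K$-valued form has components $\alpha^A$ and a $\K^*$-valued form has components $\sigma_A$. The covariant exterior derivative acts on these components as $\dd$, and its cohomology defines $H^p(M,\K)$ and $H^p(M,\K^*)$. If $M$ is simply connected, then $\K=M\times\g$ and $H^p(M,\K^*)=H^p(M)\otimes\g^*$.

\subsection{Decomposition of the graviton}

Define differential operators on $h$ by
\begin{equation}
 \C_0[h]=\D A[h],\qquad\C_{j+1}[h]_\mu=\D_\mu\C_j[h]-\Omega_j\cdot A_\mu[h].
\end{equation}
By eq.~\eqref{eq:Agauge} and induction, $\C_j[\Lie_\zeta g]=\Omega_j\cdot s(\zeta)$. Choose auxiliary positive-definite fibre metrics, and let $P$ be the orthogonal projection of $\T$ onto $\K$. On an open set where $\ker\Omega=\K$, put $\C=(\C_0,\dots,\C_q)$ and
\begin{equation}\label{eq:chi}
 \chi[h]=(\Omega^\dagger\Omega+P)^{-1}\Omega^\dagger\,\C[h].
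\end{equation}
This is a section of $\T$ that depends locally and linearly on $h$. It satisfies
\begin{equation}\label{eq:chigauge}
 \chi[\Lie_\zeta g]=(1-P)\,s(\zeta).
\end{equation}
If no single $q$ works on all of $M$, we combine the local expressions \eqref{eq:chi} with a partition of unity, which preserves eq.~\eqref{eq:chigauge}. Only this last property will be used.

We now decompose $A$ as
\begin{equation}\label{eq:decomp}
 A=\D\chi+\omega+I,\qquad\omega=P(A-\D\chi),\qquad I=(1-P)(A-\D\chi).
\end{equation}
Let $f[\zeta]=Ps(\zeta)$. For a pure gauge field, $A-\D\chi=\D f$, and this takes values in $\K$. Therefore
\begin{equation}\label{eq:omegagauge}
 \omega^A[\Lie_\zeta g]=\dd f^A[\zeta],\qquad I[\Lie_\zeta g]=0 .
\end{equation}
Thus $I$ is gauge-invariant, and $\omega$ is an abelian connection with gauge-invariant field strength
\begin{equation}
 F^A=\dd\omega^A .
\end{equation}
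Symmetrising the first component of eq.~\eqref{eq:decomp} gives
\begin{equation}\label{eq:hdecomp}
 h_{\mu\nu}=2\nabla_{(\mu}\chi_{\nu)}+2\,\omega^A_{(\mu}k_{|A|\nu)}+2I_{(\mu|\nu)},
\end{equation}
where $\chi_\nu$ and $I_{\mu|\nu}$ are the first components of $\chi$ and $I_\mu$.

The same identities give a factorisation that will be needed later. Any linear differential operator $U$ acting on vector fields can be written as
\begin{equation}\label{eq:factor}
 U[\zeta]=f^A[\zeta]\,U[k_A]+U'[\Lie_\zeta g]
\end{equation}
for some linear differential operator $U'$. To see this, express $\zeta$ and its derivatives through $s(\zeta)$ and its $\D$-derivatives. Replace $\D s(\zeta)$ by $A[\Lie_\zeta g]$, and replace the undifferentiated $s(\zeta)$ by $f[\zeta]+\chi[\Lie_\zeta g]$. Setting $\zeta=k_A$ identifies the coefficient of $f^A$. Doing this once for each symmetrised derivative of $\zeta$ gives a rule $U\mapsto U'$ that is linear over smooth functions.

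\subsection{Magnetic currents}

For any closed $(p-2N)$-form $\sigma$ with values in $S^N\K^*$, the $p$-form
\begin{equation}\label{eq:magnetic}
 F^{A_1}\wedge\dots\wedge F^{A_N}\wedge\sigma_{A_1\dots A_N}
\end{equation}
is gauge-invariant and identically closed. For $N\geq1$ it is exact whenever $h$ is globally defined.

Suppose instead that $h$ is given by fields $h_i$ on patches, which differ by gauge transformations on overlaps. Then $F$ and $I$ are still globally defined, and the periods of \eqref{eq:magnetic} are determined by the class $[F]\in H^2(M,\K)$. This class is the only obstruction to defining $h$ globally. Indeed, suppose $F=\dd\alpha$ with $\alpha$ global. On contractible patches $\omega_i^A-\alpha^A=\dd f_i^A$. By eq.~\eqref{eq:hdecomp}, the gauge transformation with parameter $-\chi_i-f^A_ik_A$ takes $h_i$ to the global field $2\alpha^A_{(\mu}k_{|A|\nu)}+2I_{(\mu|\nu)}$.

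\section{Relation between Penrose charges and Abbott-Deser charges}
\label{sec:relation}

For a global Killing vector $k$, the closed $\K^*$-valued form $\tau_k$ of the introduction has components $\tau(k_A,k)$. We show that $J[k]$ has a gauge-invariant improvement exactly when this form is exact.

\subsection{The generalised Penrose current}

Suppose that there is a $\K^*$-valued $(d-4)$-form $\sigma$ with
\begin{equation}\label{eq:sigma}
 \dd\sigma_A=\tau(k_A,k).
\end{equation}
Inserting eq.~\eqref{eq:decomp} into eq.~\eqref{eq:J} and using eq.~\eqref{eq:Leibniz} gives
\begin{equation}
 J[k]=\dd\tau(\chi,k)+\omega^A\wedge\dd\sigma_A+\tau(I,k).
\end{equation}
Since $\omega^A\wedge\dd\sigma_A=F^A\wedge\sigma_A-\dd(\omega^A\wedge\sigma_A)$, we obtain the off-shell identity
\begin{equation}\label{eq:main}
 Y[k,\sigma]\equiv\tau(I,k)+F^A\wedge\sigma_A=J[k]+\dd Z,\qquad Z=\omega^A\wedge\sigma_A-\tau(\chi,k).
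\end{equation}
The form $Y[k,\sigma]$ depends on $h$ only through $I$ and $F$, so it is gauge-invariant. By eq.~\eqref{eq:dJ} it satisfies $\dd Y[k,\sigma]=G^{\mu\nu}k_\nu\Theta_\mu$.

The generalised Penrose charge
\begin{equation}
 Q[k,\sigma]=\int_\Sigma Y[k,\sigma]
\end{equation}
is therefore defined for gravitons given in patches, and is unchanged when $\Sigma$ is deformed through regions without sources. It equals $Q[k]$ if $h$ is globally defined. Two solutions of eq.~\eqref{eq:sigma} differ by a closed form $\sigma'$, and their charges differ by the magnetic charge $\int_\Sigma F^A\wedge\sigma'_A$.

The charge does not depend on the auxiliary choices $P$ and $\chi$. From eqs.~\eqref{eq:chigauge}, \eqref{eq:omegagauge} and \eqref{eq:sigma},
\begin{equation}
 Z[\Lie_\zeta g]=\dd\left(f^A\sigma_A\right)-\tau(s(\zeta),k).
\end{equation}
For a second choice $P',\chi'$ we have $f-f'=u[\Lie_\zeta g]$, where $u=P(\chi'-\chi)$. Hence $Z-Z'-\dd(u^A\sigma_A)$ is gauge-invariant, and $Y-Y'$ is trivial.

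\subsection{The twist as an obstruction}

Conversely, suppose that $Y\approx J[k]+\dd Z$ for some local forms $Y$ and $Z$, with $Y$ gauge-invariant. Keeping the terms linear in $h$, setting $h=\Lie_\zeta g$ and using eq.~\eqref{eq:Jgauge}, we find
\begin{equation}
 \dd\left(\tau(s(\zeta),k)+Z[\Lie_\zeta g]\right)=0
\end{equation}
for all $\zeta$. By the algebraic Poincar\'e lemma, the bracket equals $\dd U[\zeta]$ for a globally defined linear differential operator $U$. Now take $\zeta$ to be the local Killing vector $k_A$. The term in $Z$ drops out, leaving $\tau(k_A,k)=\dd U[k_A]$. The forms $\sigma_A=U[k_A]$ are the components of a global $\K^*$-valued form, so $[\tau_k]=0$. This completes the proof of the first result.

The obstruction can itself be measured by a charge. For a closed $\K$-valued 1-form $\alpha$, consider the globally defined solution
\begin{equation}\label{eq:halpha}
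 h_{\mu\nu}=2\alpha^A_{(\mu}k_{|A|\nu)}.
\end{equation}
Locally $\alpha^A=\dd f^A$, and then $h=\Lie_\zeta g$ with $\zeta=f^Ak_A$. No gauge-invariant local quantity can distinguish this field from $h=0$. On the other hand, $s(\zeta)=f^As(k_A)+\psi$, where $\psi=(0,\alpha^A_{[\mu}k_{|A|\nu]})$ is globally defined. Hence $A[h]=\alpha+\D\psi$, and
\begin{equation}\label{eq:Qalpha}
 Q[k]=\int_\Sigma\alpha^A\wedge\tau(k_A,k).
\end{equation}

Suppose now that $M$ deformation retracts onto the closed oriented surface $\Sigma$, as a tubular neighbourhood of $\Sigma$ does. By Poincar\'e duality, the integral in eq.~\eqref{eq:Qalpha} is a non-degenerate pairing of $H^1(M,\K)$ with $H^{d-3}(M,\K^*)$. For such backgrounds the criterion can be restated as follows: \emph{$Q[k]$ is the flux of a gauge-invariant local current if and only if it vanishes on every graviton that is locally pure gauge.}

\subsection{Backgrounds of constant curvature}

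If $g$ has constant curvature, then $\K=\T$, $\chi=0$, $I=0$ and $\omega=A$, while $F$ is given by eq.~\eqref{eq:DA}. Eq.~\eqref{eq:main} then reduces to the known formulae, as we now check.

On Minkowski space a CKY tensor satisfies
\begin{equation}
 \partial_\lambda K_{\mu\nu}=\tilde K_{\lambda\mu\nu}+2\eta_{\lambda[\mu}\hat K_{\nu]},\qquad
 \partial_\lambda\tilde K_{\mu\nu\rho}=-3\eta_{\lambda[\rho}\partial_\mu\hat K_{\nu]},
\end{equation}
with $\tilde K$ a 3-form and $\hat K$ a Killing vector \cite{HHL}. For a parallel section $s=(v,L)$, eq.~\eqref{eq:Theta} gives
\begin{align}
 \dd\left(K^{\mu\nu}L^{\rho\sigma}\Theta_{\mu\nu\rho\sigma}\right)&=\left(2\tilde K_\sigma{}^{\mu\nu}L^{\rho\sigma}-2(d-3)\hat K^\mu L^{\nu\rho}\right)\Theta_{\mu\nu\rho},\label{eq:dKL}\\
 \dd\left(\tilde K^{\mu\nu\rho}v^\sigma\Theta_{\mu\nu\rho\sigma}\right)&=\left(3\tilde K_\sigma{}^{\mu\nu}L^{\rho\sigma}+3(d-3)v^\mu\partial^\nu\hat K^\rho\right)\Theta_{\mu\nu\rho}.
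\end{align}
Therefore
\begin{equation}\label{eq:sigmaK}
 \sigma(s)=\left(-\tfrac12K^{\mu\nu}L^{\rho\sigma}+\tfrac13\tilde K^{\mu\nu\rho}v^\sigma\right)\Theta_{\mu\nu\rho\sigma}
\end{equation}
solves eq.~\eqref{eq:sigma} with $k=2(d-3)\hat K$. Using
\begin{equation}\label{eq:dxdx}
 \dd x^\kappa\wedge\dd x^\lambda\wedge\Theta_{\mu\nu\rho\sigma}=\tfrac12\delta^{\alpha\beta\kappa\lambda}_{\mu\nu\rho\sigma}\Theta_{\alpha\beta},
\end{equation}
the two new terms in eq.~\eqref{eq:main} have components
\begin{equation}
 Y^{\alpha\beta}=\tfrac14\delta^{\alpha\beta\kappa\lambda}_{\mu\nu\rho\sigma}K^{\mu\nu}R^{\rho\sigma}{}_{\kappa\lambda}=Y_+[K]^{\alpha\beta},\qquad
 Z^{\mu\nu\rho}=-12K^{[\mu\nu}\Gamma^{\rho\sigma]}{}_{|\sigma}-4h_\sigma{}^{[\mu}\tilde K^{\nu\rho\sigma]}.
\end{equation}
This is the identity \eqref{eq:HHL} of Ref.~\cite{HHL}, up to the common sign noted above.

For sectional curvature $c\neq0$, a parallel section has $\nabla_\lambda L_{\mu\nu}=-2c\,g_{\lambda[\mu}v_{\nu]}$. Applying the calculation \eqref{eq:dKL} to both factors shows that
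\begin{equation}
 \sigma(s)=\frac{1}{4(d-3)c}\,\nabla^\mu k^\nu L^{\rho\sigma}\Theta_{\mu\nu\rho\sigma}
\end{equation}
solves eq.~\eqref{eq:sigma}. The resulting current is that of Refs.~\cite{AT1,AT2}.

\section{Completeness of the charges}
\label{sec:complete}

We now prove eqs.~\eqref{eq:class1} and \eqref{eq:class2}. The case $N=0$ is de Rham cohomology, so we take $N\geq1$.

\subsection{Currents with spectator fields}

By polarisation, a local form of degree $N$ in $h$ is equivalent to a symmetric form that is linear in each of $N$ gravitons, each with its own field equation. It is gauge-invariant exactly when it vanishes on-shell as soon as one argument is pure gauge. We will treat one graviton at a time and regard the others as spectators.

Let $\Q$ be the sheaf of local functions linear in $h$, modulo those vanishing on-shell, and let $\I\subset\Q$ consist of the gauge-invariant ones. Both are modules over smooth functions, and the total derivative gives each a flat connection. For $u\in\Q$, the operator $U[\zeta]=u[\Lie_\zeta g]$ vanishes on Killing vectors, so eq.~\eqref{eq:factor} reads $U[\zeta]=U'[\Lie_\zeta g]$. The map $u\mapsto u-U'$ is then a projection of $\Q$ onto $\I$ that is linear over smooth functions. Applying it in each argument shows that the gauge-invariant multilinear functions form $\I^{\otimes N}$, with tensor products taken over smooth functions.

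We allow forms to take values in
\begin{equation}
 \V=\mathcal W\otimes\I^{\otimes m},
\end{equation}
where $\mathcal W$ is a flat vector bundle and $m\geq0$ is the number of spectators. We write $H^p(\V)$ for the cohomology of $\dd$ on $\V$-valued forms. The projection above shows that the elements of $\Q\otimes\V$ vanishing on pure gauge $h$ are those of $\I\otimes\V$. Eq.~\eqref{eq:factor} and the algebraic Poincar\'e lemma both hold with coefficients in $\V$.

In appendix~\ref{app:local} we prove the following for any $\V$-valued $p$-form $\Phi$ that is linear in $h$ and satisfies $\dd\Phi\approx0$, whether or not it is gauge-invariant.
\begin{enumerate}
 \item[(a)] If $p\leq d-3$, or if $p=d-2$ and $m\geq1$, then $\Phi\approx\dd Z$ for a local form $Z$.
 \item[(b)] If $p=d-2$ and $\V$ is the trivial line bundle, then $\Phi\approx J[k]+\dd Z$ for a unique $k\in\g$.
\end{enumerate}
Forms of negative degree are understood to be zero.

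\subsection{Gauge-invariant forms that are exact}

For $p\leq d-2$, consider the map
\begin{equation}\label{eq:Fmap}
 H^{p-2}(\K^*\otimes\V)\longrightarrow H^p(\I\otimes\V),\qquad\sigma\longmapsto F^A\wedge\sigma_A .
\end{equation}
It is well defined because $F^A\wedge\dd\rho_A=\dd(F^A\wedge\rho_A)$. We show that it is injective, and that its image consists of the classes with $\Phi\approx\dd Z$ for some local $Z$, not necessarily gauge-invariant.

Every class in the image has this form, with $Z=\omega^A\wedge\sigma_A$. Conversely, let $\Phi\approx\dd Z$ be gauge-invariant. Then $Z[\Lie_\zeta g]$ is closed, so $Z[\Lie_\zeta g]=\dd U[\zeta]$ by the algebraic Poincar\'e lemma. The form $\sigma_A=U[k_A]$ is closed, since $\Lie_{k_A}g=0$. Using eq.~\eqref{eq:factor},
\begin{equation}
 Z[\Lie_\zeta g]=\dd f^A\wedge\sigma_A+\dd U'[\Lie_\zeta g].
\end{equation}
By eq.~\eqref{eq:omegagauge}, the form $Z'=Z-\omega^A\wedge\sigma_A-\dd U'$ is therefore gauge-invariant, and
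\begin{equation}
 \Phi\approx F^A\wedge\sigma_A+\dd Z'.
\end{equation}

For injectivity, let $\sigma$ be closed and suppose $F^A\wedge\sigma_A\approx\dd Z'$ with $Z'$ gauge-invariant. Then $\omega^A\wedge\sigma_A-Z'$ is closed on-shell and has degree $p-1\leq d-3$. By (a) it equals $\dd W$ on-shell for some local $W$. Setting $h=\Lie_\zeta g$ shows that $f^A\sigma_A-W[\Lie_\zeta g]$ is closed, so it equals $\dd U[\zeta]$ for some $U$. Setting $\zeta=k_A$ gives $\sigma_A=\dd U[k_A]$, so $\sigma$ is exact.

\subsection{The classification}

By (a), the map \eqref{eq:Fmap} is an isomorphism if $p\leq d-3$, and also if $p=d-2$ and $m\geq1$. For $p\leq d-2$ and $(p,N)\neq(d-2,1)$ we can therefore remove the gravitons one at a time:
\begin{equation}
 H^p(\I^{\otimes N})\cong H^{p-2}(\K^*\otimes\I^{\otimes(N-1)})\cong\dots\cong H^{p-2N}\big(M,(\K^*)^{\otimes N}\big).
\end{equation}
The composite isomorphism sends $\sigma$ to $F^{A_1}[h_1]\wedge\dots\wedge F^{A_N}[h_N]\wedge\sigma_{A_1\dots A_N}$. It commutes with permutations because the $F^A$ are 2-forms. Taking symmetric parts gives eq.~\eqref{eq:class1}, with representatives \eqref{eq:magnetic}.

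For $(p,N)=(d-2,1)$, statement (b) defines a linear map $\HH^{d-2}_1\to\g$. Its kernel consists of the classes with $\Phi\approx\dd Z$, which we have just identified with $H^{d-4}(M,\K^*)$. By section~\ref{sec:relation}, its image consists of the $k$ with $[\tau_k]=0$. This proves eq.~\eqref{eq:class2}. In particular, every gauge-invariant conserved $(d-2)$-form linear in $h$ equals some $Y[k,\sigma]$ up to a trivial form.

On Minkowski space this gives 20 linear currents in $d=4$. For $d>4$ it gives $d(d+1)/2$ in form degree $d-2$ and the same number in form degree 2. These are the numbers of Penrose and dual charges found in Refs.~\cite{BBM,HHL}.

\section{Penrose charges in Kaluza-Klein theory}
\label{sec:KK}

Let $M=\mathbb R^{1,D-1}\times T^n$ be flat, with $d=D+n$, $n\geq1$ and coordinates $(x^m,y^i)$. The CKY tensors for the momentum and angular momentum along $\mathbb R^{1,D-1}$ are not periodic, and Ref.~\cite{HHL} obtained covariant expressions for these charges only for fields independent of $y^i$. We now show that this restriction is unnecessary when $D\geq4$.

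The bundle $\K=\T$ has monodromy around the torus. With $X=x^m\partial_m$, the global Killing vectors are
\begin{equation}
 k_\nu=V_\nu+X^\mu\Lambda_{\mu\nu},
\end{equation}
where $V$ is constant and $\Lambda_{\mu\nu}$ is a constant 2-form along $\mathbb R^{1,D-1}$. Thus $\dim\g=\frac12D(D+1)+n$. Since $M$ retracts onto $T^n$, the group $H^{d-3}(M,\K^*)$ vanishes for $D\geq4$, and every $k$ has a gauge-invariant current.

To find it, let $\phi_t(x,y)=(tx,y)$. The homotopy formula solves eq.~\eqref{eq:sigma} by
\begin{equation}
 \sigma_A=\int_0^1\frac{\dd t}{t}\,\phi_t^*\,\iota_X\tau(k_A,k),
\end{equation}
and this is globally defined because $\phi_t$ does not move $y$. By eq.~\eqref{eq:DA}, we only need $\sigma$ at each point on elements of the form $(0,L)$. The corresponding local Killing vector takes the value $(t-1)X^\mu L_{\mu\nu}$ at $\phi_t(x,y)$. The pull-back multiplies $X^\sigma\Theta_{\mu\nu\rho\sigma}$ by $t^w$, where
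\begin{equation}
 w=D-(\text{number of the indices $\mu,\nu,\rho$ that lie along $\mathbb R^{1,D-1}$})\geq1 .
\end{equation}
Doing the integral and using eq.~\eqref{eq:dxdx} gives
\begin{equation}\label{eq:YKK}
 Y^{\alpha\beta}=-\frac14\sum_{\mu,\nu,\rho}\delta^{\alpha\beta\kappa\lambda}_{\mu\nu\rho\sigma}X^\sigma
 \left[\left(\frac{V^\mu}{w}+\frac{X^\gamma\Lambda_\gamma{}^\mu}{w+1}\right)R^{\nu\rho}{}_{\kappa\lambda}
 -\frac{X_\gamma R^{\gamma\mu}{}_{\kappa\lambda}\,\Lambda^{\nu\rho}}{w(w+1)}\right].
\end{equation}
This belongs to the general family of currents linear in the curvature considered in Ref.~\cite{HHL2}, and it holds for arbitrary dependence of $h$ on $y^i$. For translations it is easily checked. By the Bianchi identity $\partial_\beta$ acts only on $X^\sigma$, and the resulting trace supplies a factor of $w$. This leaves $\partial_\beta Y^{\alpha\beta}=G^{\alpha\mu}V_\mu$.

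The magnetic term in eq.~\eqref{eq:class2} is $H^{d-4}(T^n,\K^*)$. It vanishes for $D>4$, and for $D=4$ it is $\g^*$ by Poincar\'e duality. The number of independent linear $(d-2)$-form currents is therefore exactly $\frac12D(D+1)+n$ for $D>4$, and $20+2n$ for $D=4$.

For $D=3$ there is an obstruction. Poincar\'e duality gives $H^{d-3}(M,\K^*)\cong\g^*$, and $[\tau_k]$ is the functional
\begin{equation}
 k'\longmapsto\int_{T^n}\tau(k',k)=\pm\tfrac12\,\mathrm{vol}(T^n)\,\epsilon_{mnp}\left(V^m\Lambda'^{np}+V'^m\Lambda^{np}\right).
\end{equation}
This pairing is non-degenerate on the three-dimensional Poincar\'e algebra. Only the translations along the torus then have gauge-invariant currents, in keeping with the fact that a conical deficit is locally pure gauge.

\section{Penrose charges for various backgrounds}
\label{sec:examples}

\subsection{Kerr and Myers-Perry black holes}

Let $M$ be the exterior of a Kerr or Myers-Perry \cite{MP} black hole, with or without a cosmological constant. The metric is analytic and $M$ is homotopy equivalent to $S^{d-2}$. Hence $\K$ is trivial and $H^{d-3}(M,\K^*)=0$, so every Abbott-Deser charge has a gauge-invariant current \eqref{eq:main}. For $d>4$ there are exactly $\dim\g$ linear currents of form degree $d-2$. There are also exactly $\dim\g$ of form degree 2, namely the $F^A$.

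In four dimensions the $\sigma_A$ are functions, the twist potentials of Ref.~\cite{Geroch}. They are fixed up to constants, which multiply the magnetic currents $F^A$. There are thus exactly $2\dim\g$ conserved gauge-invariant 2-forms linear in $h$, and none of higher degree in $h$. This gives eight for Schwarzschild. For a rotating Kerr background it gives four:
\begin{equation}
 Y[\partial_t,\sigma],\qquad Y[\partial_\phi,\sigma],\qquad F^t,\qquad F^\phi ,
\end{equation}
with $\sigma$ solving eq.~\eqref{eq:sigma} for the relevant Killing vector. The second is a gauge-invariant local current for the linearised angular momentum. It is smooth on the whole exterior, including the axis, although $\partial_\phi$ is not the divergence of a CKY tensor. The count agrees with the four non-radiative parameters of Kerr perturbations found by Wald \cite{Wald73}, which are the mass, angular momentum, NUT charge and acceleration.

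\subsection{Black strings}

For $d\geq5$, consider the exterior of the uniform black string
\begin{equation}
 \dd s^2=-u\,\dd t^2+\frac{\dd r^2}{u}+r^2\dd s^2(S^{d-3})+\dd z^2,\qquad
 u=1-\left(\frac{r_0}{r}\right)^{d-4},\qquad z\sim z+\ell .
\end{equation}
Local isometries preserve the direction $\partial_z$, which is the kernel of the curvature, and its orthogonal complement. It follows that $\K$ is trivial, with fibre spanned by $\partial_t$, $\partial_z$ and the rotations $\mathfrak{so}(d-2)$.

The class $[\tau_k]$ is determined by the periods of $\tau(k',k)$ over $S^{d-3}$. These involve only the $trz$ component of the 3-form in eq.~\eqref{eq:twist_intro}. That component vanishes if either vector is a rotation, and also for $k=k'=\partial_t$ and $k=k'=\partial_z$. The remaining period is
\begin{equation}
 \int_{S^{d-3}}\tau(\partial_z,\partial_t)=\frac12\int_{S^{d-3}}\star\left(\dd z\wedge u'\,\dd t\wedge\dd r\right)
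 =\pm\frac{d-4}{2}\,r_0^{d-4}\,\mathrm{vol}(S^{d-3}),
\end{equation}
which is proportional to the Komar mass per unit length of the background. Therefore \emph{the angular momenta have gauge-invariant local currents, but no Killing vector with a component along $\partial_t$ or $\partial_z$ has one.}

The field \eqref{eq:halpha} responsible for the energy obstruction is $h=2\epsilon\,\dd z^2$, which changes the length of the circle. For this field eq.~\eqref{eq:Jcomp} gives $J[\partial_t]^{\mu\nu}=\epsilon\nabla^\mu(\partial_t)^\nu$. Its flux through $S^{d-3}\times S^1$ has magnitude $\frac12(d-4)\,|\epsilon|\,\ell\,r_0^{d-4}\,\mathrm{vol}(S^{d-3})$, in agreement with eq.~\eqref{eq:Qalpha}. The obstruction disappears for the flat background $r_0=0$, where eq.~\eqref{eq:YKK} applies.

\section{Conclusion and outlook}
\label{sec:conclusion}

The relation between Penrose and ADM charges does not depend on the background having CKY tensors. What it requires is a potential for the twist, and on flat space a CKY tensor supplies one through eq.~\eqref{eq:sigmaK}. On any regular Einstein background, such a potential gives the gauge-invariant current \eqref{eq:main}, and without one no gauge-invariant improvement of $J[k]$ exists. The freedom in the potential accounts for the magnetic charges. Together with the forms \eqref{eq:magnetic}, these currents give all gauge-invariant conserved local forms of degree at most $d-2$.

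On a curved background the current contains more derivatives than the Penrose current, and it depends on auxiliary choices, although its charges do not. We have not expanded it in components for the Kerr metric, nor found its lowest possible order. The generating set of invariants in Ref.~\cite{AABKW} should be useful for this.

Our classification does not cover ordinary conserved currents, which are $(d-1)$-forms, or smooth backgrounds at points where $\dim\K_x$ jumps. It would also be interesting to include matter fields. There one expects $\K$ to be replaced by the bundle of gauge parameters preserving the background, and the twist to involve the background fluxes.

\appendix

\section{Manipulations involving Killing transport}
\label{app:manip}

\subsection{The 1-form $A$}

For $h=\Lie_\zeta g$, the first component of eq.~\eqref{eq:Agauge} is $\frac12h_{\mu\nu}=\nabla_\mu\zeta_\nu-\nabla_{[\mu}\zeta_{\nu]}$. For the second, commuting derivatives gives
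\begin{equation}
 \Gamma_{\nu\rho|\mu}=\nabla_{[\nu}\nabla_{\rho]}\zeta_\mu+\nabla_{[\nu}\nabla_{|\mu|}\zeta_{\rho]}
 =\tfrac12\bar R_{\nu\rho\mu\sigma}\zeta^\sigma+\nabla_\mu\nabla_{[\nu}\zeta_{\rho]}+\bar R_{[\nu|\mu|\rho]\sigma}\zeta^\sigma .
\end{equation}
The last term equals the first by the cyclic identity, which proves eq.~\eqref{eq:Agauge}.

The first component of $\D_{[\kappa}A_{\lambda]}$ is $\frac12\nabla_{[\kappa}h_{\lambda]\nu}-\Gamma_{[\kappa|\nu|\lambda]}$, which vanishes because $h$ is symmetric. The variation of the Christoffel symbol, with its upper index lowered to $\nu$, is $\frac12\nabla_\lambda h_{\nu\rho}-\Gamma_{\nu\rho|\lambda}$. The coordinate components of the Riemann tensor, with all indices down, therefore vary by
\begin{equation}
 -\nabla_\kappa\Gamma_{\nu\rho|\lambda}+\nabla_\lambda\Gamma_{\nu\rho|\kappa}
 +\tfrac12\bar R_{\sigma\rho\kappa\lambda}h^\sigma{}_\nu+\tfrac12\bar R_{\nu\sigma\kappa\lambda}h^\sigma{}_\rho .
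\end{equation}
Passing to frame components subtracts $\frac12h$ acting on each of the four indices of $\bar R$, so
\begin{equation}
 R_{\nu\rho\kappa\lambda}[h]=-\nabla_\kappa\Gamma_{\nu\rho|\lambda}+\nabla_\lambda\Gamma_{\nu\rho|\kappa}-\bar R_{\nu\rho[\kappa|\sigma|}h_{\lambda]}{}^\sigma .
\end{equation}
This is $-2$ times the second component of $\D_{[\kappa}A_{\lambda]}$, which proves eq.~\eqref{eq:DA}.

\subsection{The Leibniz rule}

From the definitions,
\begin{equation}
 \dd\tau(s,s')-\tau(\D s,s')-\tau(\D s',s)
 =\tfrac12\left(L_\lambda{}^\mu L'^{\nu\rho}-v'^\mu\bar R^{\nu\rho}{}_{\lambda\sigma}v^\sigma\right)\dd x^\lambda\wedge\Theta_{\mu\nu\rho}+(s\leftrightarrow s').
\end{equation}
By eq.~\eqref{eq:Theta}, the term written out on the right-hand side is
\begin{equation}
 L_\lambda{}^\mu L'^{\lambda\nu}\Theta_{\nu\mu}
 -\tfrac12\bar R^{\nu\rho}{}_{\mu\sigma}v'^\mu v^\sigma\Theta_{\nu\rho}
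 -\bar R^\rho{}_\sigma v^\sigma v'^\mu\Theta_{\rho\mu}.
\end{equation}
The first two terms are antisymmetric under $s\leftrightarrow s'$. So is the third, because $\bar R^\rho{}_\sigma$ is proportional to $\delta^\rho_\sigma$. The symmetrised sum vanishes, which proves eq.~\eqref{eq:Leibniz}.

\section{Local forms}
\label{app:local}

The arguments in this appendix are standard for real coefficients \cite{Wald90,BBH,BLS}. We give them in full because we need them globally and with coefficients in $\V$. The symbol of an operator is obtained by replacing the highest derivatives acting on its argument by commuting variables $\xi_\mu$. In an orthonormal frame, each statement about symbols below is the exactness of a sequence of constant maps between finite-dimensional spaces. It therefore remains true after tensoring with $\V$.

\subsection{Two lemmas}

Let $\Phi$ be a $\V$-valued local $p$-form, linear in an unconstrained tensor field $\varphi$. The algebraic Poincar\'e lemma has two parts. If $p<d$ and $\dd\Phi=0$, then $\Phi=\dd\Psi$. If $p=d$, then $\Phi=\dd\Psi+(a\cdot\varphi)\,\Theta$ for a unique $\V$-valued tensor $a$.

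To prove this, note that $\dd$ acts on symbols as $\xi\wedge$. This is the Koszul complex, whose only cohomology is given by $d$-forms independent of $\xi$. Subtracting exact forms thus lowers the order of $\Phi$ until nothing is left, or, for $p=d$, until only a term of order zero is left. If a $d$-form $\dd\Psi$ has order zero, the same reduction applied to $\Psi$ gives $\dd\Psi=0$, so $a$ is unique. This proves the lemma locally. It follows globally because a bounded exact complex of sheaves admitting partitions of unity has an exact complex of global sections.

The second lemma says that the Bianchi identity is the only identity satisfied by $G_{\mu\nu}$. If $B$ is a linear operator on symmetric tensors $T$ with $B[G[h]]=0$ for all $h$, then
\begin{equation}\label{eq:Bianchi}
 B[T]=B'[\nabla\cdot T],\qquad(\nabla\cdot T)_\mu=\nabla^\nu T_{\mu\nu},
\end{equation}
for a unique operator $B'$.

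To prove this, let $b_{\mu\nu}(\xi)$ be the symbol of $B$. The symbol of $G$ is self-adjoint, so it annihilates $b$. Reversing the trace gives
\begin{equation}
 \xi^2\,b_{\mu\nu}=\xi_\mu w_\nu+\xi_\nu w_\mu,\qquad w_\nu=\xi^\rho b_{\rho\nu}-\tfrac12\xi_\nu b^\rho{}_\rho .
\end{equation}
The polynomial $\xi^2$ is irreducible, so setting $\mu=\nu$ shows that it divides each $w_\mu$. Hence $b_{\mu\nu}=\xi_{(\mu}v_{\nu)}$ with $v$ polynomial. Subtracting an operator with symbol $v$ acting on $\nabla\cdot T$ lowers the order of $B$ and preserves the hypothesis, so existence follows by induction. Uniqueness holds because $\xi_{(\mu}v_{\nu)}=0$ implies $v=0$. It also ensures that the local operators $B'$ agree on overlaps.

\subsection{Forms closed on-shell}

We now prove statements (a) and (b) of section~\ref{sec:complete}. Let $\Phi$ be a $\V$-valued $p$-form linear in $h$, with $p\leq d-2$ and $\dd\Phi=B_1[G[h]]$. Applying $\dd$ and using eq.~\eqref{eq:Bianchi} gives
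\begin{equation}
 \dd B_1[T]=B_2[\nabla\cdot T],
\end{equation}
where $B_2$ is a $(p+2)$-form. Applying $\dd$ again and using uniqueness gives $\dd B_2=0$.

Suppose that $B_2=\dd C_2$. Then $B_1[T]-C_2[\nabla\cdot T]$ is closed, so it equals $\dd C_1[T]$ for some $C_1$. Setting $T=G[h]$ shows that $\Phi-C_1[G[h]]$ is closed, so it equals $\dd Z$, and $\Phi\approx\dd Z$. For $p\leq d-3$ the algebraic Poincar\'e lemma gives $B_2=\dd C_2$, which proves (a) in these degrees.

For $p=d-2$ we have instead
\begin{equation}\label{eq:B2}
 B_2[v]=\dd C_2[v]+k^\mu v_\mu\,\Theta
\end{equation}
for a unique $\V$-valued vector $k$. Then $k^\mu\nabla^\nu T_{\mu\nu}\,\Theta$ is exact for unconstrained $T$. Integrating by parts and using uniqueness gives $\nabla_{(\mu}k_{\nu)}=0$.

Eqs.~\eqref{eq:Agauge} and \eqref{eq:chigauge} are operator identities and hold for $\V$-valued vectors. They show that $s(k)$ is a closed 0-form with values in $\K\otimes\V$. If $m\geq1$, it is linear in a spectator graviton, and the case $p=0$ of (a), applied to that graviton, shows that it vanishes. Hence $k=0$ and $B_2$ is exact, which completes the proof of (a).

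If $\V$ is the trivial line bundle, $k$ is an ordinary Killing vector. By eq.~\eqref{eq:dJ}, the current $J[k]$ has $B_1[T]=T^{\mu\nu}k_\nu\Theta_\mu$ and $B_2[v]=k^\mu v_\mu\Theta$. The form $\Phi-J[k]$ therefore has exact $B_2$, and $\Phi\approx J[k]+\dd Z$. Finally, changing $\Phi$ by $\dd Z+C[G[h]]$ changes $B_1[T]$ by $\dd C[T]+C'[\nabla\cdot T]$ for some $C'$, and so changes $B_2$ by $\dd C'$. This leaves $k$ in eq.~\eqref{eq:B2} unchanged, which proves the uniqueness in (b).

\end{document}
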